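\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathrm{U}(2)}

\begin{document}

\title[Einstein Metrics with Berger Conformal Infinity]{A Short Proof of Uniqueness of Conformally Compact Einstein Metrics with Berger Conformal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G. Li's theorem that a non-positively curved conformally compact Einstein metric on the $4$-ball whose conformal infinity is a Berger sphere must be Pedersen's metric. The proof applies to every Berger sphere, with no restriction on the squashing parameter. An $L^2$ argument extends the symmetries of the boundary to the interior, and the Einstein equations are then integrated explicitly. For Berger spheres close to the round one, the curvature assumption is removed by the pinching theorem of Li, Qing and Shi.
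\end{abstract}

\maketitle

\section{Introduction}

A basic question about conformally compact Einstein manifolds, going back to Fefferman and Graham \cite{FG}, is to what extent the conformal infinity determines the interior. In this paper we consider this question for the Berger spheres.

Graham and Lee \cite{GL} filled in every conformal class near the round one by an Einstein metric on the ball, and Lee \cite{Lee} sharpened the boundary regularity of these metrics. For a Berger sphere there is an explicit self-dual filling, due to Pedersen \cite{Pedersen}. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left invariant coframe on $S^3=\mathrm{SU}(2)$, orthonormal for the unit round metric, and let $s$ be the Euclidean radius on the unit ball $B^4$. For $\mu>-1$, Pedersen's metric is
\begin{align}\label{eq_Pedersen}
g_\mu=\frac{4}{(1-s^2)^2}\Big[\frac{1+\mu s^2}{1+\mu s^4}\,ds^2+\frac{s^2(1+\mu s^4)}{1+\mu s^2}\,\sigma_1^2+s^2(1+\mu s^2)(\sigma_2^2+\sigma_3^2)\Big].
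\end{align}
It is smooth on $B^4$, and its conformal infinity is $[\sigma_1^2+(1+\mu)(\sigma_2^2+\sigma_3^2)]$. G. Li \cite[Theorem 1.1]{Li} proved that $B^4$ carries no other non-positively curved filling when $\frac14<1+\mu<4$. Other homogeneous spheres are treated in \cite{Li2}. We give a simpler proof of Li's theorem, in the following slightly stronger form.

\begin{thm}\label{thm_main}
Let $\hat g=\lambda_1\sigma_1^2+\lambda_2(\sigma_2^2+\sigma_3^2)$ be a Berger metric on $S^3$, with arbitrary $\lambda_1,\lambda_2>0$, and put $\mu=\frac{\lambda_2}{\lambda_1}-1$.
\begin{enumerate}
\item Every non-positively curved conformally compact Einstein manifold with conformal infinity $(S^3,[\hat g])$ is isometric to $(B^4,g_\mu)$. In particular, there is at most one such metric on $B^4$ up to isometry.
\item If $\frac{\lambda_1}{\lambda_2}$ is close enough to $1$, then every conformally compact Einstein manifold with conformal infinity $(S^3,[\hat g])$ is negatively curved, simply connected and isometric to $(B^4,g_\mu)$. In particular, the Graham--Lee metric is isometric to $g_\mu$.
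\end{enumerate}
\end{thm}

The outline of the proof is that of \cite{Li}: extend the Killing fields of the boundary, find a fixed point, and study a system of ordinary differential equations. The tools are known. The extension of Killing fields under non-positive curvature is due to X. Wang \cite{Wang} and Li \cite{Li}; for non-degenerate metrics see Anderson, Chru\'sciel and Delay \cite[Proposition A.1]{ACD}. Some hypothesis is needed for it, at least in high dimension, as recent examples of Delay \cite{Delay} show. We reprove the case we need by Wang's method, which is to correct an approximate Killing field and then apply a Bochner formula. The formula we use is Koiso's \cite{Koiso}. The explicit integration of the $\U$-invariant Einstein equations is also classical, see \cite{BB}, \cite{PP}, and gives the Taub--NUT--AdS family.

The simplification comes from the way these tools are combined. First, in dimension four the obvious extension of a boundary Killing field is already Killing up to an $L^2$ error, so the Riesz representation theorem provides the correction. Second, this correction \emph{vanishes identically near infinity}, simply because it is square integrable. Thus we need no weighted elliptic theory for the correction, no boundary regularity of the Killing field, and no regularity analysis of the distance function at infinity. Third, in a suitable radial variable the Einstein equations can be solved in a few lines. This replaces the comparison arguments and the unique continuation theorem used in \cite{Li}, and removes the restriction on $\lambda_1/\lambda_2$.

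Apart from textbook facts, the proof of (1) uses only the normal form of the metric near infinity, recalled in Section \ref{sec_prelim}. Part (2) also uses the pinching theorem of \cite{LQS}, as it does in \cite{Li}. We extend the Killing fields in Section \ref{sec_Killing}, reduce the problem to ordinary differential equations in Section \ref{sec_fixed}, and solve them in Section \ref{sec_ODE}.

\section{The Metric Near Infinity}\label{sec_prelim}

\begin{defn}
Let $M$ be the interior of a compact connected $4$-manifold $\overline M$ with boundary, and let $x$ be a smooth defining function of $\partial M$. A metric $g$ on $M$ is conformally compact Einstein if $\Ric_g=-3g$ and $x^2g$ extends to a $C^2$ metric on $\overline M$. The conformal class of the metric which $x^2g$ induces on $\partial M$ is the conformal infinity of $g$.
\end{defn}

Such a metric is complete, and its sectional curvatures tend to $-1$ at infinity. We use the standard normal form, written in the variable $t=-\log x$ with $x$ the geodesic defining function.

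\begin{thm}[\cite{FG}, \cite{CDLS}]\label{thm_collar}
Let $(M^4,g)$ be conformally compact Einstein, and let $\hat g$ be a smooth representative of its conformal infinity. Then the complement of some compact subset of $M$ can be identified with $E=(T,\infty)\times\partial M$ in such a way that
\begin{align}\label{eq_collar}
g=dt^2+e^{2t}\gamma_t,\qquad \gamma_t=\hat g+O(e^{-2t}),
\end{align}
where $\gamma_t$ is a smooth family of metrics on $\partial M$, and the estimate also holds for derivatives along $\partial M$.
\end{thm}

The volume form on $E$ is comparable to $e^{3t}\,dt\,dv_{\hat g}$ for large $t$. We regard a vector field on $\partial M$ as a field on $E$ which is tangent to the slices $\{t\}\times\partial M$ and independent of $t$.

\section{Killing Vector Fields under Non-positive Curvature}\label{sec_Killing}

In this section $(M^4,g)$ is conformally compact Einstein with non-positive sectional curvature. We identify vector fields with $1$-forms. For a symmetric $2$-tensor $h$, put
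\begin{align*}
(\delta h)_j=-\nabla^ih_{ij},\qquad \beta h=\delta h+\tfrac12\,d\tr h,\qquad Ph=\nabla^*\nabla h-2\mathring Rh,
\end{align*}
where $(\mathring Rh)_{ij}=R_{ikjl}h^{kl}$, with the sign for which $\mathring Rg=\Ric$. For every vector field $X$,
\begin{align}\label{eq_identities}
\beta(L_Xg)=\nabla^*\nabla X+3X,\qquad P(L_Xg)=L_{\beta(L_Xg)}\,g.
\end{align}
The first formula is the Ricci identity. The second holds because the linearization of $\Ric+3g$ at $g$ is $h\mapsto\frac12(Ph-L_{\beta h}\,g)$, see \cite[Theorem 1.174]{Besse}, and it annihilates $L_Xg$ by diffeomorphism invariance.

\begin{lem}\label{lem_Bochner}
If $h\in L^2$ is a smooth symmetric $2$-tensor with $Ph=0$, then $\delta h=0$ and $h$ has compact support.
\end{lem}

\begin{proof}
Let $w$ be a smooth compactly supported symmetric $2$-tensor. In an orthonormal frame, the Ricci identity gives
\begin{align*}
\nabla_i\nabla_jw_{ik}=\nabla_j\nabla_iw_{ik}-3w_{jk}-(\mathring Rw)_{jk}.
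\end{align*}
Hence, by the Cauchy--Schwarz inequality and integration by parts,
\begin{align*}
\int|\nabla w|^2\ \geq\ \int\nabla_iw_{jk}\nabla_jw_{ik}\ =\ \int\big(|\delta w|^2+3|w|^2+\langle\mathring Rw,w\rangle\big).
\end{align*}
Therefore
\begin{align}\label{eq_Koiso}
\int\langle Pw,w\rangle\geq\int\big(|\delta w|^2+Q(w)\big),\qquad Q(w):=3|w|^2-\langle\mathring Rw,w\rangle.
\end{align}
At a point, choose an orthonormal eigenbasis $e_i$ of $w$ with eigenvalues $w_i$, and let $K_{ij}$ be the sectional curvature of $e_i\wedge e_j$. Then $\langle\mathring Rw,w\rangle=\sum_{i\neq j}K_{ij}w_iw_j$, and $\sum_{j\neq i}K_{ij}=-3$ for each $i$. So
\begin{align*}
Q(w)=-\sum_{i<j}K_{ij}(w_i+w_j)^2\geq0.
\end{align*}
At a point where all sectional curvatures are negative, $Q(w)=0$ forces $w_i+w_j=0$ for all $i\neq j$, and hence $w=0$.

Now take $w=\chi h$ with $\chi\in C_c^\infty(M)$. Since $Ph=0$, the left side of \eqref{eq_Koiso} equals $\int|d\chi|^2|h|^2$. By completeness, we can take $\chi=1$ on any given compact set with $\sup|d\chi|$ arbitrarily small. Thus $\delta h=0$ and $Q(h)=0$ everywhere. The curvature is negative outside a compact set, so $h$ vanishes there.
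\end{proof}

\begin{prop}\label{prop_extension}
For every Killing field $Y$ of $(\partial M,\hat g)$, there is a Killing field $X$ of $(M,g)$ with $X=Y$ on $E$.
\end{prop}

\begin{proof}
Let $V$ be a smooth vector field on $M$ which equals $Y$ for large $t$. There $L_Vg=e^{2t}L_Y(\gamma_t-\hat g)$, so $|L_Vg|_g=O(e^{-2t})$ by \eqref{eq_collar}. Since $e^{-4t}e^{3t}$ is integrable at infinity, $L_Vg\in L^2$.

Integration by parts shows that $W\mapsto\int\langle\beta(L_Vg),W\rangle$, defined on smooth compactly supported vector fields, is bounded for the norm $(\int|\nabla W|^2+3|W|^2)^{1/2}$. The Riesz representation theorem gives a vector field $Z$ with $Z,\nabla Z\in L^2$ and
\begin{align*}
\nabla^*\nabla Z+3Z=-\beta(L_Vg).
\end{align*}
It is smooth by interior elliptic regularity. Put $X=V+Z$ and $h=L_Xg\in L^2$. By \eqref{eq_identities}, $\beta h=0$ and $Ph=0$. By Lemma \ref{lem_Bochner}, $h$ is divergence free and compactly supported, so
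\begin{align*}
\int|h|^2=2\int\langle h,\nabla X\rangle=2\int\langle\delta h,X\rangle=0.
\end{align*}
Thus $X$ is a Killing field.

It remains to show that $X=Y$ on $E$. There $\partial_t=\nabla t$ is a unit vector field. Let $f=X(t)$. Since $X$ is Killing, $[X,\partial_t]=\nabla f$, and
\begin{align*}
0=X|\partial_t|^2=2\langle[X,\partial_t],\partial_t\rangle=2\,\partial_tf.
\end{align*}
So $f$ is independent of $t$. For large $t$ we have $|f|=|Z(t)|\leq|Z|$, so $f\in L^2(E)$. As the volume form grows like $e^{3t}$, this forces $f=0$. Hence $X$ is tangent to the slices and commutes with $\partial_t$, that is, $X-Y$ is a vector field on $\partial M$. It equals $Z\in L^2$ for large $t$, while its length is comparable to $e^t|X-Y|_{\hat g}$. Therefore $X-Y=0$.
\end{proof}

\section{A Fixed Point and the Reduction to Ordinary Differential Equations}\label{sec_fixed}

We view $S^3$ as the unit sphere of $\mathbb C^2$, with $\sigma_1$ dual to the Hopf vector field. The group $\U$ acts transitively, and the stabilizer of a point fixes the Hopf direction and rotates the plane orthogonal to it. So the $\U$-invariant metrics on $S^3$ are exactly the Berger metrics $a^2\sigma_1^2+b^2(\sigma_2^2+\sigma_3^2)$. In the frame dual to $a\sigma_1,b\sigma_2,b\sigma_3$, they have the well-known sectional curvatures
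\begin{align}\label{eq_Berger}
\hat K_{12}=\hat K_{13}=\frac{a^2}{b^4},\qquad \hat K_{23}=\frac4{b^2}-\frac{3a^2}{b^4}.
\end{align}

\begin{prop}\label{prop_polar}
Let $\hat g$ be as in Theorem \ref{thm_main}, and let $(M,g)$ be a non-positively curved conformally compact Einstein manifold with conformal infinity $(S^3,[\hat g])$. Then $M$ is simply connected, and there is a point $p\in M$ such that $M\setminus\{p\}=(0,\infty)\times S^3$ with
\begin{align}\label{eq_polar}
g=dr^2+a(r)^2\sigma_1^2+b(r)^2(\sigma_2^2+\sigma_3^2).
\end{align}
The smooth positive functions $a$ and $b$ satisfy
\begin{align}\label{eq_BC}
\lim_{r\to0}\frac ar=\lim_{r\to0}\frac br=1,\qquad \lim_{r\to\infty}a=\infty,\qquad \lim_{r\to\infty}\frac{a^2}{b^2}=\frac{\lambda_1}{\lambda_2}.
\end{align}
\end{prop}

\begin{proof}
By the Cartan--Hadamard theorem, the universal cover of $M$ is diffeomorphic to $\mathbb R^4$, so it has one end. The simply connected set $[T+1,\infty)\times S^3\subset E$ lifts to $|\pi_1(M)|$ disjoint copies of itself, and distinct copies are distinct ends. Hence $M$ is simply connected.

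Every $\phi\in\U$ lies on a one-parameter subgroup, and Killing fields on a complete manifold are complete. So by Proposition \ref{prop_extension}, the map $(t,y)\mapsto(t,\phi y)$ of $E$ extends to an isometry of $M$. An isometry is determined by its restriction to an open set, so these extensions form an action of $\U$ on $M$. The slices of $E$ are orbits, and they are compact. By Cartan's fixed point theorem \cite[Corollary II.2.8]{BH}, a group of isometries of a Hadamard manifold with a bounded orbit fixes a point $p$. Clearly $p\notin E$.

The distance $r$ to $p$ is smooth on $M\setminus\{p\}$ and invariant, so on $E$ it is a function of $t$. Since $|\nabla r|=|\nabla t|=1$ and $r>0$, the difference $r-t$ is constant on $E$. Each slice is therefore a compact $3$-manifold contained in a geodesic sphere about $p$, and so is the whole sphere. Moreover, the $t$-lines lie on geodesic rays from $p$. Label each ray by the point $y\in S^3$ of the $t$-line which it contains. This identifies $M\setminus\{p\}$ with $(0,\infty)\times S^3$, and $g=dr^2+g_r$ by the Gauss lemma. As $\U$ permutes the rays, it acts by $(r,y)\mapsto(r,\phi y)$. Hence each $g_r$ is a Berger metric, which is \eqref{eq_polar}.

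The limits at infinity follow from \eqref{eq_collar}. As $r\to0$, the metrics $r^{-2}g_r$ converge to the metric of the unit sphere in $T_pM$. The limit is a Berger metric of constant curvature $1$, so both of its coefficients equal $1$ by \eqref{eq_Berger}.
\end{proof}

We now write down two of the Einstein equations. Let $e_0,\dots,e_3$ be the frame dual to $dr,a\sigma_1,b\sigma_2,b\sigma_3$. The slices have principal curvatures $a'/a$, $b'/b$, $b'/b$. So the Riccati and Gauss equations, together with \eqref{eq_Berger}, give
\begin{gather*}
K_{02}=K_{03}=-\frac{b''}b,\qquad K_{12}=K_{13}=\frac{a^2}{b^4}-\frac{a'b'}{ab},\\
K_{23}=\frac4{b^2}-\frac{3a^2}{b^4}-\frac{(b')^2}{b^2}.
\end{gather*}
The equation $\Ric_{00}=\Ric_{11}$ says that $K_{02}=K_{12}$. The equation $\Ric_{22}=-3$ then says that $2K_{12}+K_{23}=-3$.

Introduce the variable $\rho=\int_0^ra\,dr$, which ranges over $(0,\infty)$ by \eqref{eq_BC}, and write a dot for $d/d\rho$. Then $a'=a\dot a$, $b'=a\dot b$ and $b''=a^2\ddot b+a\dot a\dot b$, and the two equations become
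\begin{align}
&\ddot b=-b^{-3},\label{eq_ODE1}\\
&2a\dot a\,b^3\dot b+a^2\big(b^2\dot b^2+1\big)=3b^4+4b^2.\label{eq_ODE2}
\end{align}

\section{Solution of the Boundary Value Problem \eqref{eq_BC}--\eqref{eq_ODE2}}\label{sec_ODE}

\begin{prop}\label{prop_ODE}
If positive functions $a,b$ satisfy \eqref{eq_BC}--\eqref{eq_ODE2}, then
\begin{align}\label{eq_solution}
a^2=\frac{\rho\,(4+4\rho+c\rho^2)}{2+c\rho},\qquad b^2=\rho\,(2+c\rho),\qquad c=\frac{\lambda_2}{\lambda_1}.
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq_ODE1}, $\dot b^2-b^{-2}$ is a constant $c$, and
\begin{align*}
\frac{d^2}{d\rho^2}\,b^2=2\dot b^2+2b\ddot b=2c.
\end{align*}
As $r\to0$ we have $\rho\sim r^2/2$ and $b^2\sim r^2$. Hence $b^2=2\rho+c\rho^2$. This is positive for all $\rho>0$, so $c\geq0$.

Put $F=a^2b^2$. Using $b\dot b=1+c\rho$ and $b^2\dot b^2=1+cb^2$, we can write \eqref{eq_ODE2} as the linear equation
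\begin{align*}
(1+c\rho)\dot F-cF=3b^4+4b^2=8\rho+(12+4c)\rho^2+12c\rho^3+3c^2\rho^4.
\end{align*}
Its general solution is $F=4\rho^2+4\rho^3+c\rho^4+C(1+c\rho)$, and $C=0$ because $F\to0$ as $\rho\to0$. This gives the formula for $a^2$. Finally,
\begin{align*}
\frac{b^2}{a^2}=\frac{(2+c\rho)^2}{4+4\rho+c\rho^2}\longrightarrow c\qquad\text{as }\rho\to\infty,
\end{align*}
so $c=\lambda_2/\lambda_1$ by \eqref{eq_BC}.
\end{proof}

For part (2) of Theorem \ref{thm_main} we quote the following result, in which $Y$ denotes the Yamabe constant and $g_0$ the round metric.

\begin{thm}[Li--Qing--Shi {\cite[Theorem 1.6]{LQS}}]\label{thm_LQS}
There is $\delta_0>0$ such that every conformally compact Einstein $4$-manifold whose conformal infinity satisfies $Y(\partial M,[\hat g])\geq(1-\delta_0)\,Y(S^3,[g_0])$ has negative sectional curvature.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
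(1) By Propositions \ref{prop_polar} and \ref{prop_ODE}, on $M\setminus\{p\}$ we have
\begin{align*}
g=a^{-2}d\rho^2+a^2\sigma_1^2+b^2(\sigma_2^2+\sigma_3^2),
\end{align*}
with $a,b$ given by \eqref{eq_solution} and $c=1+\mu$. Substitute $\rho=2s^2/(1-s^2)$, where $0<s<1$. Then
\begin{align*}
d\rho=\frac{4s\,ds}{(1-s^2)^2},\quad 2+c\rho=\frac{2(1+\mu s^2)}{1-s^2},\quad 4+4\rho+c\rho^2=\frac{4(1+\mu s^4)}{(1-s^2)^2},
\end{align*}
and $g$ becomes \eqref{eq_Pedersen}. So $(M\setminus\{p\},g)$ is isometric to $(B^4\setminus\{0\},g_\mu)$. This isometry extends to a distance preserving bijection between the metric completions $M$ and $B^4$, which is smooth by the Myers--Steenrod theorem.

(2) Scale $\hat g$ so that $\lambda_2=1$, and write $\lambda=\lambda_1<4$. Then $\hat g$ has volume form $\lambda^{1/2}dv_{g_0}$ and, by \eqref{eq_Berger}, scalar curvature $8-2\lambda$. Also $|du|_{\hat g}^2\geq\min\{1,\lambda^{-1}\}\,|du|_{g_0}^2$ for every function $u$. Comparing Yamabe quotients, we get
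\begin{align*}
Y(S^3,[\hat g])\geq\lambda^{1/3}\min\Big\{1,\frac1\lambda,\frac{4-\lambda}3\Big\}\,Y(S^3,[g_0]).
\end{align*}
So for $\lambda$ close to $1$, every filling is negatively curved by Theorem \ref{thm_LQS}. It is simply connected by Proposition \ref{prop_polar}, and isometric to $(B^4,g_\mu)$ by (1). This applies in particular to the perturbation metric of \cite{GL}, whose $C^2$ regularity up to the boundary is provided by \cite[Theorem A]{Lee}.
\end{proof}

\begin{Remark}
Substituting \eqref{eq_solution} into the formula for $K_{23}$ gives
\begin{align*}
K_{23}=-1+\frac{8(c-1)}{(2+c\rho)^3},
\end{align*}
in agreement with the computation of the curvature of $g_\mu$ by Cort\'es and Saha \cite{CS}. This tends to $c-2$ as $\rho\to0$. Hence, by Theorem \ref{thm_main}, a Berger sphere with $\frac{\lambda_1}{\lambda_2}<\frac12$ has no non-positively curved conformally compact Einstein filling.
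\end{Remark}

\end{document}
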